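# Consistent Riccati Expansion: Solvability at All Orders and Non-Integrable Examples

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine all homogeneous polynomial evolution equations with a linear dispersive term that admit a consistent Riccati expansion (CRE). The order of the equation and the order of the pole are unrestricted. The answer consists of the Burgers hierarchy, the Korteweg–de Vries, Sawada–Kotera and Kaup–Kupershmidt hierarchies, their three potential forms, and one family containing an arbitrary differential polynomial. At each order at most three members of the last family have a higher symmetry, and at even orders none does. Thus CRE solvability does not imply integrability, and in this class all exceptions are identified. Two expansions with different leading coefficients do imply integrability.

## 1 Introduction

It is hard to decide whether a nonlinear equation is integrable, so tests that need only a finite substitution are valuable. The truncated Painlevé expansion [2, 3] and its invariant form [4] are tests of this kind. Lou [1] proposed a related one: substitute a polynomial in a solution of a Riccati equation, and ask whether the resulting determining system is consistent. He found that the CRE solvable equations of the form
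$$u_t=u_{xxxxx}+au^2u_x+bu_xu_{xx}+cuu_{xxx}$$
are the fifth order Korteweg–de Vries (KdV), Sawada–Kotera (SK) and Kaup–Kupershmidt (KK) equations. He also suggested that CRE solvable systems are integrable. We know of no published classification at arbitrary order, and of no published answer to this suggestion.

We settle both questions for the equations
$$u_t=F=u_N+\text{nonlinear terms},\qquad u_k=\partial_x^ku,\quad N\ge2.\tag{1}$$
Here $F$ is a complex polynomial, homogeneous of weight $N+n$ when $u_k$ has weight $n+k$. The integer $n\ge1$ is the pole order given by the leading order balance. Lou's classification is the case $N=5$, $n=2$. We prove that CRE solvability forces $n\le2$. For $n=2$ only the KdV, SK and KK hierarchies occur. For $n=1$ there are four integrable hierarchies and one further family, whose members are in general not integrable.

That family is known in another role. Sakovich [5] identified it as the class of equations admitting the Miura transformation, and remarked that most of them should be non-integrable. The main point here is that it is the only exception. Our proof borrows the symbolic method used by Sanders and Wang [6, 7], the index sets of the Segal–Wilson Grassmannian [8], and the link between Klein–Gordon equations and modified hierarchies [9, 10].

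Section 2 defines CRE solvability precisely and gives the examples. Section 3 proves that there are no others. Section 4 separates the integrable cases from the non-integrable ones. A summary closes the paper.

## 2 Consistent Riccati expansion for some evolution equations

Write $D=\partial_x$. A numerical subscript on $u,v,q,g,h,y,\tau,\phi$ denotes an $x$-derivative. The ring of differential polynomials in $u$ is $\mathbb C\{u\}$, its field of fractions is $\mathbb C\langle u\rangle$, and $F_*=\sum_k(\partial F/\partial u_k)D^k$.

Following [1], substitute
$$u=\sum_{i=0}^n r_iR^i(w),\qquad R_w=a_0+a_1R+a_2R^2,\quad a_2\ne0,\tag{2}$$
into (1) and set the coefficients of all powers of $R$ to zero. This gives the determining system for $w$ and the $r_i$, which in [1] is required not to be over-determined. To make this precise, call an element of a differential field *arbitrary* if it and its $x$-derivatives are algebraically independent over $\mathbb C$.

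**Definition.** Equation (1) is *CRE solvable* if its determining system has a solution, in some differential field containing $\mathbb C$, with $r_n\neq0$ and $w$ arbitrary.

Thus the $r_i$ may depend on $w$ nonlocally, but no ordinary differential equation in $x$ may be imposed on $w$. The expansions found in [1] for the KdV, Burgers and fifth order equations are of this kind. The KdV–Burgers equation is rejected there because such an ordinary differential equation appears.

As in [4], we pass to invariant variables. With $S=w_{xxx}/w_x-\frac32w_{xx}^2/w_x^2$ and $\delta=a_1^2-4a_0a_2$, put
$$v=-a_2w_xR-\frac12\Big(a_1w_x+\frac{w_{xx}}{w_x}\Big),\qquad q=\frac\delta4w_x^2-\frac S2,\qquad C=\frac{w_t}{w_x}.\tag{3}$$
Differentiation gives
$$v_x=q-v^2,\qquad v_t=D\big(Cv-\tfrac12C_x\big),\qquad q_t=Cq_x+2C_xq-\tfrac12C_{xxx}.\tag{4}$$
A CRE is therefore a solution
$$U=\sum_{i=0}^nb_iv^i,\qquad b_n\ne0,$$
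of (1) in $K[v]$. Here $K$ is a differential field containing the $b_i$, $C$ and an arbitrary $q$, and $v$ is an indeterminate obeying (4). To return to (2), adjoin a solution $w$ of the last two equations of (3). They are compatible by the last equation of (4).

We often use the fact that $D$ raises the $v$-degree of every element of $K[v]\setminus K$ by exactly one. The next lemma is essentially in [5].

**Lemma 1.** *Let $v_x=q-v^2$. If $V\in K[v]$ and $(D+2v)V\in K$, then $V=D(Cv-\frac12C_x)$, where $-C$ is the coefficient of $v^2$ in $V$.*

*Proof.* The operator $D+2v$ sends $av^m$ to $(2-m)av^{m+1}$ plus lower terms. So $V$ is zero or quadratic. The difference $V-D(Cv-\frac12C_x)$ satisfies the same hypothesis and has degree at most one, so it vanishes. ∎

**Example 1.** *The Miura family.* Let $N\ge3$, and let $C=-2q_{N-3}+\cdots\in\mathbb C\{q\}$ be any polynomial of weight $N-1$, where $q$ has weight 2. Consider
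$$u_t=D\big(Cu-\tfrac12C_x\big),\qquad q=u_x+u^2.\tag{5}$$
By (4), $U=v$ is a CRE. The choice $C=-2q_x$ gives the following result.

**Theorem 1.** *If $w_t=w_x(S_x-\delta w_xw_{xx})$, then*
$$u=-a_2w_xR-\tfrac12\big(a_1w_x+w_{xx}/w_x\big)$$
*is a CRE of*
$$u_t=\big(u_{xxx}+2u_x^2-4u^2u_x\big)_x.\tag{6}$$

**Example 2.** *The Burgers hierarchy.* This is $u_t=D(\tau_N/\tau)$ with $u=\tau_x/\tau$. Take two generic solutions $\sigma,\bar\sigma$ of $\tau_t=\tau_N$. Put $w=\sigma/\bar\sigma$ and $R=1/(w+c)$, with $c$ an indeterminate constant. Then $\tau=\sigma+c\bar\sigma$ gives the CRE $u=\bar\sigma_x/\bar\sigma+w_xR$.

**Example 3.** *The KdV, SK and KK hierarchies.* We use the following known facts about the modified KdV and Fordy–Gibbons hierarchies [10, 11]. Let
$$\kappa=-1\ \text{ with } N \text{ odd},\qquad\text{or}\qquad \kappa\in\{-2,-\tfrac12\}\ \text{ with }\gcd(N,6)=1.$$
There is a homogeneous flow $v_t=V_N^\kappa=v_N+\cdots$, with $v$ of weight one, under which both $q=v_x+v^2$ and $p=v_x+\kappa v^2$ obey polynomial evolution equations. Up to rescaling, the equation for $p$ is the $N$th flow of the KdV ($\kappa=-1$), SK ($\kappa=-2$) or KK ($\kappa=-\frac12$) hierarchy. Its right side is a total derivative. Flows with the same $\kappa$ commute.

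By Lemma 1, $V_N^\kappa$ has the form (4). Hence $p=q+(\kappa-1)v^2$ is a CRE.

**Example 4.** *The potential hierarchies.* In Example 3 put $u_x=p/(1-\kappa)$, and integrate the equation once to get $u_t=F$. Adjoin $g$ with
$$g_x=\frac{\kappa}{1-\kappa}\,q,\qquad g_t=F-v_t.$$
The expression $F-v_t$ is free of $v$, because its $x$-derivative $\kappa q_t/(1-\kappa)$ is. So $U=v+g$ is a CRE.

## 3 Searching for all CRE solvable equations

Let $U$ be a CRE of (1). We first show that the Laurent coefficients of $U$ obey at most one constraint. We then reduce this constraint to a normal form and go through the cases.

### Laurent series of a CRE

For $a\in K$ put $\hat a=\sum_k(D^ka)z^k/k!$. The equation $\hat v_z=\hat q-\hat v^2$ has a unique Laurent solution with a pole, namely
$$\hat v=\frac1z+\sum_{k\ge0}\frac{q_k\,z^{k+1}}{(k+3)\,k!}+\text{terms nonlinear in }q.\tag{7}$$
This defines a homomorphism $K[v]\to K((z))$ that turns $D$ into $d/dz$ and the degree into the pole order. Let $\xi=\partial_t-CD$ act on coefficients. Then
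$$\widehat{Z_t}=C\hat Z_z+\xi\hat Z\qquad\text{for all }Z\in K[v].\tag{8}$$
This is clear for $Z\in K$. For $Z=v$, both $\widehat{v_t}-C\hat v_z$ and $\xi\hat v$ solve $Y_z+2\hat vY=\xi\hat q$ and have at most a simple pole. They coincide, since nonzero solutions of the homogeneous equation begin with $z^{-2}$.

Write $\hat U=\sum_{s\ge-n}c_sz^s$ and $F[\hat U]=\sum F_sz^s$, and put $A=c_{-n}=b_n$. By (8),
$$F_s=(s+1)Cc_{s+1}+\xi c_s.\tag{9}$$
In particular $F_s=0$ for $s<-n-1$, and $F_{-n-1}=-nAC$. Now $F_{-n-N}$ is a polynomial in $A$ with a nonzero linear term, so $A\in\mathbb C$.

Let $\gamma_kz^{-k}$ be the value of $\partial F/\partial u_{N-k}$ at $u=Az^{-n}$, and let
$$P(s)=\sum_{k=0}^N\gamma_k\,s(s-1)\cdots(s-N+k+1),\qquad\gamma_0=1.$$
Differentiating $F[Az^{-n}]=0$ gives $P(-n-1)=0$. If $c_s$ has weight $s+n$, then $F_s$ is homogeneous of weight $s+n+N$. Hence for $s>-n$,
$$F_{s-N}=P(s)c_s+\text{a polynomial in the }c_i\text{ with }i<s.\tag{10}$$

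Call an index $s>-n$ *free* if $c_s$ is transcendental over the field generated by the earlier coefficients. Let $M$ consist of the free indices and $-n-1$. A *gap* is an integer $s\ge0$ outside $M$.

We may assume that $K$ is generated by $q,b_0,\dots,b_{n-1}$ and their $x$-derivatives, since $U_t=F[U]$ expresses $C$ and each $\partial_tb_i$ in these terms. Give $b_i$ weight $n-i$ and $q$ weight 2. For $m\ge0$, $c_m$ is a homogeneous differential polynomial of weight $m+n$, and (7) gives
$$m!\,c_m=\sum_{i<n}\frac{m!}{(m+i)!}D^{m+i}b_i+\frac{nA\,m!}{(m+n-2)!\,(m+n+1)}\,q_{m+n-2}+\text{nonlinear terms}.\tag{11}$$

The module $\Omega$ of Kähler differentials of $K$ over $\mathbb C$ is finitely generated over the principal ideal domain $K[D]$. Since $q$ is arbitrary, $dq$ is not a torsion element. So there is a $K[D]$-linear map $\pi:\Omega\to K[D]$ with $\pi(dq)\ne0$.

Let $\mu$ be the maximum of $\operatorname{ord}\pi(da)-\operatorname{wt}a$ over $a=b_0,\dots,b_{n-1},q$. Let $\lambda_0,\dots,\lambda_{n-1},\lambda$ be the respective coefficients of $D^{\mu+\operatorname{wt}a}$ in $\pi(da)$. They are not all zero. Define $\rho(m)$ by replacing $D^{m+i}b_i$ by $\lambda_i$ and $q_{m+n-2}$ by $\lambda$ in the linear part of (11). For example,
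$$\rho=\lambda_0+\frac{A\lambda m}{m+2}\quad(n=1),\qquad \rho=\lambda_0+\frac{\lambda_1}{m+1}+\frac{2A\lambda}{m+3}\quad(n=2).\tag{12}$$

**Lemma 2.** *There are finitely many gaps. If no negative index is free, their number is at most the number of nonnegative integer zeros of $\rho$.*

*Proof.* The $n+1$ rational functions of $m$ in (11) are linearly independent, since each has a pole that the preceding ones lack. So $\rho\neq0$.

The operator $\pi(m!\,dc_m)$ has order at most $\mu+m+n$. Its coefficient at that order is $\rho(m)$, because nonlinear terms contribute only lower orders. Thus the $dc_m$ with $\rho(m)\ne0$ are linearly independent, and the corresponding $c_m$ are algebraically independent. Counting transcendence degrees proves both statements. ∎

**Lemma 3.** *For $0\le i<N$, let $s_i=i+Nm_i$ be the least element of $M$ congruent to $i$ modulo $N$. Then $P(s)=\prod_i(s-s_i)$, $M+N\subset M$, and*
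$$\gamma_1=-N\sum_i m_i=N\big(\#\{s\in M:s<0\}-\#\{\text{gaps}\}\big).\tag{13}$$
*If $s>-n$ is not free, then $c_s$ is a homogeneous polynomial in the earlier free coefficients.*

*Proof.* We claim that $P(s)=0$ whenever $s\in M$ and $r=s-N\notin M$. This is known for $s=-n-1$, so let $s$ be free. By (10) it suffices to show that $F_r$ lies in the field $L=\mathbb C(c_i:i<s)$.

If $r<-n-1$, then $F_r=0$. Otherwise $r\ge-n$, and $c_r$ is algebraic over the earlier coefficients. Then $\xi c_r$ is a rational function of the $c_i$ with $i\le r$ and the $\xi c_i$ with $i<r$. All of these, as well as $C$ and $c_{r+1}$, lie in $L$ by (9) and (10). So $F_r\in L$, which proves the claim.

The $N$ numbers $s_i$ are therefore the roots of $P$. A failure of $M+N\subset M$ would produce one more root. Comparing sums of roots gives (13).

Finally, if $s>-n$ is not free, then $P(s)\ne0$ and $s-N\notin M$. Equations (9) and (10) then give the last statement by induction on $s$. ∎

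**Remark.** Suppose $U$ also solves a homogeneous equation of weight $N'+n$, with $N'\ge2$, that has no linear term. The same proof gives $N'$ roots of its polynomial $P$, whose degree is less than $N'$. So all its $\gamma_k$ vanish.

**Lemma 4.** *We have $n\le2$ and $U=Av^n+g$ with $g\in K$, and no negative index is free. There is at most one gap $j$, and exactly one if $n=2$. If there is a gap, then $j<N$ and*
$$c_j=\Phi(c_0,\dots,c_{j-1})$$
*for a homogeneous polynomial $\Phi$.*

*Proof.* The derivative $\partial F/\partial u_{N-k}$ has weight $k$, so it vanishes for $0<k<n$. Let $n\ge2$. Then $\sum m_i=0$ by (13), and
$$\sum_i s_i^2-\sum_i i^2=N\sum_i m_i(Nm_i+2i-N+1)>0.$$
Indeed, every term with $m_i\ne0$ is positive, and $M$ has a negative element. This difference would vanish if $\gamma_2=0$. Hence $n=2$, and $\partial F/\partial u_{N-2}=\theta u$ with $\theta\ne0$.

Suppose that $n=2$ and $-1$ is free. By (13) there are two gaps $j<j'$. Differentiate the constraint at $j$ exactly $j'-j$ times. By (11), the two constraints can then be solved for $D^{j'}b_0$ and $D^{j'+1}b_1$. So $\Omega$ has rank one.

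After extending scalars to formal pseudo-differential operators, we can therefore write $db_i=B_i\,dq$ and $\partial_t\,dq=G\,dq$, with coefficients in $K$. Then $dU=T\,dq$, where
$$T=(2Av+b_1)(D+2v)^{-1}+vB_1+B_0.$$
The coefficients of $T$ lie in $K[v]$. Also $T\ne0$, since it contains the term $4Av^3D^{-3}$. Linearizing (1) gives
$$F_*T=T_t+TG.$$

Write $T=t_0D^m+t_1D^{m-1}+\cdots$. The two highest orders give $G=D^N+G_1D^{N-1}+\cdots$ and $N\,Dt_0=G_1t_0$. Comparing degrees in $v$ shows that $t_0\in K$. Taking $t_0D^m\,dq$ as a new basis, we may assume $t_0=1$ and $m=0$, so that $G_1=0$. The coefficient of $D^{N-2}$ now gives
$$\theta U+N\,Dt_1\in K.$$
A derivative has no residue, so $c_{-1}=0$. This contradicts the freeness of $-1$.

Thus no negative index is free. For $n=2$, Lemma 3 gives $b_1=c_{-1}=0$, and (13) gives exactly one gap. For $n=1$, the function $\rho$ in (12) has at most one zero. Finally $j-N\notin M$, so $j<N$. ∎

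By Lemma 4 and (9), the polar part of $F[\hat U]$ is $-nACz^{-n-1}$. When $n=1$ we rescale $u$ so that $A=1$.

### Two Miura maps and the normal form of the constraint

We use the symbolic representation [6, 7]. A differential polynomial $Y$ of degree $m$ in one unknown $y$ corresponds bijectively to a symmetric polynomial $\tilde Y$, obtained by symmetrizing $y_{i_1}\cdots y_{i_m}\mapsto k_1^{i_1}\cdots k_m^{i_m}$. The operator $D$ multiplies $\tilde Y$ by $\sum k_i$, and the flow $y_t=y_N$ multiplies it by $\sum k_i^N$.

For $N\ge2$, the sum $k_1^N+k_2^N$ is not divisible by $(k_1+k_2)^2$. For $m\ge3$, $\sum k_i^N$ is not divisible by $\sum k_i$, as evaluation at $(1,1,-2,0,\dots)$ shows.

The next lemma is a version of the Zhiber–Shabat classification [9], with a proof adapted to our setting.

**Lemma 5.** *Let $\kappa\ne0,1$, and give $v$ weight one. Let $v_t=V\ne0$ be a homogeneous polynomial flow of weight $N+1\ge2$ under which both $v_x+v^2$ and $v_x+\kappa v^2$ obey polynomial evolution equations. Then $V$ has a nonzero linear term. If $V=v_N+\cdots$ with $N\ge2$, then $(\kappa,N)$ is as in Example 3 and $V=V_N^\kappa$.*

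*Proof.* By Lemma 1, $V=DZ$ with $Z=Cv-\frac12C_x$ and $C\in\mathbb C\{q\}$. Put $v=\phi_x$. The variation $e^{-2\phi}$ of $v$ leaves $q$ unchanged, so
$$V_*(e^{-2\phi})=D(Ce^{-2\phi})=-2Ze^{-2\phi}.$$
The same argument applies to $\kappa v$. Subtracting the two identities gives
$$V_*(f(\phi))=f'(\phi)Z,\qquad f=e^{-2\phi}-e^{-2\kappa\phi}=\sum_{d\ge1}f_d\phi^d.\tag{14}$$
Here $f_1=2(\kappa-1)$, $f_2=2(1-\kappa^2)$ and $f_3=\frac43(\kappa^3-1)$.

Let $\tilde Z_d$ be the symbol, in the unknown $\phi$, of the degree $d$ part of $Z$. Put $\Delta_d=(\sum_1^d k_i)(\sum_1^d k_i^{-1})-1$. For the lowest degree $d$ occurring in $Z$, (14) gives $\Delta_d\tilde Z_d=0$, so $d=1$. This proves the first statement. Applied to a difference of two flows, it shows that $V$ is determined by $\kappa$ and its linear term.

Now let $V=v_N+\cdots$ with $N\ge2$. The equation for $v_x+\kappa v^2$ has the CRE $q+(\kappa-1)v^2$, which has a gap by Lemma 4. By Lemma 2 and (12), $1+2(\kappa-1)/(m+3)$ vanishes at some integer $m\ge0$. So $-2\kappa$ is a positive integer. Exchanging the two Miura maps shows that $-2/\kappa$ is one too. Hence $\kappa\in\{-\frac12,-1,-2\}$.

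Let $d=2$ if $\kappa\ne-1$. Let $d=3$ if $\kappa=-1$, in which case $f_2=0$ and $\tilde Z_2=0$. The degree $d$ part of (14) is
$$f_1\Delta_d\tilde Z_d=f_d\Big(\sum k_i^N-\big(\sum k_i\big)^N\Big),\qquad f_d\ne0.$$
The factor $\Delta_2$ vanishes when $k_2/k_1$ is a primitive cube root of unity, which forces $\gcd(N,6)=1$. The factor $\Delta_3$ vanishes when $k_2=-k_1$, which forces $N$ to be odd. Uniqueness now gives $V=V_N^\kappa$. ∎

**Lemma 6.** *Suppose there is a gap $j$, with $j\ge1$ if $n=1$. Then (1) has a CRE $U=Av^n+g$ satisfying*
$$\begin{aligned}
n=2:&\quad K=\mathbb C\langle q\rangle,&& g=\alpha q,&&\alpha=-2A/(j+3),\\
n=1:&\quad K=\mathbb C\langle g\rangle,&& g_x=\alpha q+\beta g^2,&&\alpha=-j/(j+2),\quad\beta\in\mathbb C.
\end{aligned}\tag{15}$$
*Its generator $y$, which is $q$ or $g$ respectively, obeys a homogeneous polynomial equation $y_t=y_N+\cdots$, and $C\in\mathbb C\{y\}$.*

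*Proof.* We first build a CRE in which $c_j=\Phi$ is the only constraint. Regard $g$ and $q$ as independent differential indeterminates. Put $E=c_j-\Phi$ and $\mathcal B=\mathbb C\{g,q\}/[E]$, where $[E]$ is the ideal generated by $E$ and its $x$-derivatives. In the original CRE the $c_s$ with $s\ge0$, $s\ne j$, are algebraically independent. So every polynomial relation among the $c_s$ that holds there also holds in $\mathcal B$.

Define $C$ by $F_{-n-1}=-nAC$, and define $q_t$ and $v_t$ by (4). Over $\mathcal B$, the series $F[\hat U]$ has polar part $-nACz^{-n-1}$. By (8), so does the series of $(Av^n)_t$. Hence $F[U]-(Av^n)_t$ is free of $v$ modulo $[E]$, and we let $g_t$ be its $v$-free term.

Then (9) holds modulo $[E]$. After substituting (9), the relation $\xi E=0$ is a polynomial relation among the $c_s$, valid in the original CRE. Therefore $E_t\in[E]$. So $\partial_t$ acts on $\mathcal B$, and $U$ solves (1) in $\mathcal B[v]$.

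Next put $h=g-\alpha q$ if $n=2$, and $h=q-g_x/\alpha$ if $n=1$. Then $y$ has weight $n$ and $h$ has weight 2. By (11), $E$ is a nonzero multiple of $h_\ell$ plus nonlinear terms, where $\ell=j+n-2$. Thus
$$\mathcal B=\mathbb C\{y\}[h,h_1,\dots,h_{\ell-1}]$$
is a polynomial ring. Let $\mathfrak m$ be the ideal generated by all its variables, and $J$ the ideal generated by $h,\dots,h_{\ell-1}$. Then $h_\ell\in\mathfrak m^2$.

Since $j<N$, the weights show that $h_t$ and $y_t$ have no terms linear in $h,\dots,h_{\ell-1}$. The identity $\partial_th_\ell=D^\ell h_t$ then gives $h_t\in\mathfrak m^2$. The linear part of $D^{2-n}U$ is $h$ plus a nonzero multiple of $y_{2-n}$. So the linear part of (1) gives $y_t\equiv y_N$ modulo $\mathfrak m^2$.

If $\ell=0$, the equation $E=0$ is already (15). Let $\ell\ge1$, and let $Y,H\in\mathbb C\{y\}$ be the classes of $h_\ell$ and $h_t$ modulo $J$. Suppose they are not both zero. Let $m\ge2$ be the lowest degree occurring in them, and let $\tilde Y,\tilde H$ be the symbols of their degree $m$ parts.

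Both derivations map $J$ into $J+\mathfrak m^m$, so they preserve the ideal $J\mathfrak m+\mathfrak m^{m+1}$. Modulo this ideal, $\partial_th_\ell=D^\ell h_t$ becomes
$$(k_1^N+\dots+k_m^N)\,\tilde Y=(k_1+\dots+k_m)^\ell\,\tilde H,\qquad\deg\tilde Y=\ell+2-mn.$$
So $\tilde Y$ is divisible by $(\sum k_i)^\ell$ if $m\ge3$, and by $(k_1+k_2)^{\ell-1}$ if $m=2$. Its degree forces $\tilde Y=\tilde H=0$, a contradiction, unless $n=1$ and $m=2$.

In that case symmetry gives $\tilde Y=c(k_1+k_2)^\ell$. Replacing $h$ by $h-cg^2$ removes the quadratic part of $Y$, and the same argument then gives $Y=H=0$.

Hence $J$ is stable under both derivations, and $\mathcal B/J=\mathbb C\{y\}$ carries the required CRE. In it $q$ is a nonconstant differential polynomial in $y$, so $q$ is arbitrary. ∎

### The cases

**Case 1: $n=1$, no gap.** The $c_s$ with $s\ge0$ are algebraically independent. So $F$ has polar part proportional to $z^{-2}$ on every series $z^{-1}+c_0+\cdots$. These are the series $\tau_z/\tau$ where $\tau$ has a simple zero.

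Write $F=\sum_dQ_d/\tau^d$, with $Q_d$ homogeneous of degree $d$ in $\tau_1,\tau_2,\dots$. For generic $\tau$ the largest $d$ is the pole order, so $d\le2$. The vanishing of the residue reads
$$\tau_1^2Q_1+\tau_1DQ_2-\tau_2Q_2=0.$$
Hence $Q_2=-\tau_1G$ and $Q_1=DG$, with $G$ linear. Homogeneity and the term $u_N$ give $G=\tau_N$. So $F=D(\tau_N/\tau)$ is the Burgers flow.

**Case 2: $n=1$, $j=0$.** Here $g=c_0=\Phi=0$, so $U=v$. Also $C=-F_{-2}\in\mathbb C\{q\}$. Since $v$ and its derivatives are algebraically independent, (4) identifies (1) with (5).

**Case 3: $n=2$.** By Lemma 6 we may take $U=\alpha(v_x+\kappa v^2)$ with $\kappa=-(j+1)/2$. Both $U$ and $q$ obey polynomial equations. By Lemma 5, (1) is a KdV, SK or KK flow.

**Case 4: $n=1$, $j\ge1$.** Take the CRE of Lemma 6, and put $u=v+g$ and $\mathcal R=\mathbb C\{g\}[v]$. Note that $-1<\alpha<0$. We have
$$(1+\alpha)v_x=u_x-\alpha v^2-\beta(u-v)^2,\tag{16}$$
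and $v,u,u_1,u_2,\dots$ are also free generators of $\mathcal R$.

**Case 4.1: $\beta\ne0$.** We show that this cannot occur. Write $v_x=X$ and $v_t=V$ in the generators $v,u,u_1,\dots$. Differentiating $X_t=DV$ with respect to $v$ gives $\partial_t(X_v)=D(V_v)$, where
$$X_v=\frac{2(\beta g-\alpha v)}{1+\alpha}.$$
Since $v_t\in D\mathcal R$ and $\beta\ne0$, it follows that $g_t\in D\mathcal R$.

Put $\varepsilon=g-\alpha v$. Then $D\varepsilon=\alpha v^2+\beta g^2$, so
$$\partial_t(\alpha v^2+\beta g^2)=D^2Z$$
for some $Z\in\mathcal R$ of weight $N$. This $Z$ has no linear term, because the left side has none.

Let $\mathfrak n$ be the ideal generated by all variables of $\mathcal R$. The ideal $\varepsilon\mathfrak n+\mathfrak n^3$ is stable under $D$. The linear parts of $g_t$ and $v_t$ are $g_N$ and $g_N/\alpha$. Reducing modulo this ideal, we find that $2(\beta+1/\alpha)gg_N$ is a second derivative in $\mathbb C\{g\}$. As $(k_1+k_2)^2$ does not divide $k_1^N+k_2^N$, we get $\beta=-1/\alpha$.

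Now $\bar v=g/\alpha$ satisfies $\bar v_x=q-\bar v^2$. It also satisfies $\bar v_t=D(C\bar v-\frac12C_x)$, because $D+2\bar v$ sends both sides to $q_t$ and is injective on $\mathbb C\{g\}$. So the substitution $v\mapsto\bar v$ commutes with both derivations, and $(1+\alpha)\bar v$ satisfies (1).

Put
$$\omega=\frac{v+\alpha\bar v}{1+\alpha}=\frac u{1+\alpha},\qquad\chi=\frac{\alpha v+\bar v}{1+\alpha}.$$
Then $\mathcal R=\mathbb C\{\omega\}[\chi]$, and
$$\chi_x+\chi^2=\omega_x+\omega^2=q-\frac{\alpha(v-\bar v)^2}{(1+\alpha)^2},\qquad(1-\alpha)\bar v=\chi-\alpha\omega.$$
By Lemma 1, $\chi-\alpha\omega$ is a CRE of a rescaling of (1), over the field $\mathbb C\langle\omega\rangle$ and with Riccati variable $\chi$.

Taking $\pi(d\omega)=1$ in (12) gives $\rho(m)=-\alpha+m/(m+2)>0$. So this CRE has no gap, and (13) gives $\partial F/\partial u_{N-1}\neq0$. But the gap $j$ of the original CRE gives $\partial F/\partial u_{N-1}=0$. This is a contradiction.

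**Case 4.2: $\beta=0$.** Now (16) reads $u_x=(1+\alpha)(v_x+\kappa v^2)$ with $\kappa=-j/2$. We show that $F$ does not depend on $u$ itself.

The derivation $\partial=\partial/\partial g$ of $\mathbb C\{g\}[v]$ commutes with $D$, annihilates $q$ and $v$, and acts on $\mathbb C\{u\}$ as $\partial/\partial u$. Taking repeated commutators of $\partial$ with $\partial_t$, we see that $U$ is a CRE of each equation
$$u_t=F^{(k)}:=\partial^kF/\partial u^k,$$
with $C$ replaced by $\partial^kC$. Let $k$ be the largest integer with $F^{(k)}\neq0$, and suppose $k\ge1$.

If $F^{(k)}$ is constant, then $F^{(k-1)}[U]$ has degree one in $v$. This is impossible, because $U_t$ has the form $-Cv^2+C_xv+\cdots$.

Otherwise $F^{(k)}\in\mathbb C\{u_x\}$ has weight at least 2. Since $F^{(k+1)}=0$, we have $\partial^{k+1}C=0$, so $\partial^kC\in\mathbb C\{q\}$. Lemma 5 applies to the corresponding flow of $v$, and shows that $F^{(k)}$ has a linear term. Then $F^{(k-1)}$ contains $uu_{N-k}$, so its coefficient $\gamma_1$ is nonzero.

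However, for this CRE the set $M$ has one negative element and one gap, by (13) applied to $F$. So $\gamma_1=0$ for $F^{(k-1)}$. This follows from (13) if $F^{(k-1)}$ has a linear term, and from the Remark if it has none.

Hence $k=0$, which means $F\in\mathbb C\{u_x\}$ and $C\in\mathbb C\{q\}$. By Lemma 5, (1) is a potential KdV, SK or KK flow.

Together with Examples 1–4, this proves the classification.

**Theorem 2.** *Equation (1) is CRE solvable if and only if, after rescaling $u$, it appears in the following table. In particular, no equation with $n\ge3$ is CRE solvable.*

| $n$ | gap $j$ | equation | order |
|---|---|---|---|
| 1 | none | Burgers flow | any $N$ |
| 1 | 0 | Miura family (5) | $N\ge3$ |
| 1 | 1 | potential KK flow | $\gcd(N,6)=1$ |
| 1 | 2 | potential KdV flow | $N$ odd |
| 1 | 4 | potential SK flow | $\gcd(N,6)=1$ |
| 2 | 0 | KK flow | $\gcd(N,6)=1$ |
| 2 | 1 | KdV flow | $N$ odd |
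| 2 | 3 | SK flow | $\gcd(N,6)=1$ |

## 4 Integrable and non-integrable CRE solvable equations

Every row of the table except the Miura family is an integrable hierarchy. It remains to examine (5).

A *higher symmetry* is a flow in $\mathbb C\{u\}$ that commutes with (1) and is not a linear combination of $u_x$ and $F$. We use the theorem of Sanders and Wang [6] (see also [7]) in the case of weight one. It states that a nonlinear equation (1) with $n=1$ and a higher symmetry belongs, after rescaling, to one of six hierarchies: Burgers, potential KdV, potential SK, potential KK, modified KdV, or Kupershmidt. The last two consist of the flows $V_N^\kappa$.

First note that no rescaling of (5) is a Burgers flow or a potential flow. The CRE $U=v$ has the gap $0$, so (5) has no term $uu_{N-1}$, whereas the Burgers flow has one. Moreover $c_1,c_2,\dots$ are algebraically independent for this CRE. If the right side of (5) did not depend on $u$ itself, its polar part would be proportional to $z^{-2}$ for every $c_0$ as well. Case 1 would then make it the Burgers flow.

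Suppose (5) has a higher symmetry. Then some multiple $cu$ obeys a flow $V_N^\kappa$. Either $c=1$, or both $u_x+u^2$ and $u_x+cu^2$ obey polynomial equations and Lemma 5 applies. In both cases (5) is itself one of the flows $V_N^\kappa$.

Suppose instead that (5) has a CRE with leading coefficient $A\ne1$. By Cases 1, 2 and 4, $u/A$ obeys another equation of the Miura family. Lemma 5 then applies with $\kappa=1/A$.

Conversely, $V_N^\kappa$ belongs to a commuting hierarchy, and it has CREs with leading coefficients $1$ and $1/\kappa$. We have proved the following.

**Theorem 3.** *For an equation of the Miura family (5), the following are equivalent:*

1. *it has a higher symmetry;*
2. *it has two CREs with different leading coefficients $A$;*
3. *it is one of the flows $V_N^\kappa$ of Example 3.*

*Consequently, every equation (1) having two CREs with different leading coefficients is integrable.*

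At order $N$ the Miura family is an affine space. Its dimension is one less than the number of partitions of $N-1$ into parts at least 2, and so is unbounded. It contains at most three integrable equations, and none when $N$ is even.

For example, at $N=5$ we have $C=-2q_{xx}+aq^2$. The equation is CRE solvable for every $a$, but only three values of $a$ give a higher symmetry.

The counterexample of lowest order is (6). By Theorem 1 its determining system reduces to a single evolution equation for $w$, just as for KdV. By Theorem 3 it has no higher symmetry. It also fails the Painlevé test. Besides the balance $u\sim z^{-1}$ it has the balance $u\sim-\frac32z^{-1}$, with
$$P(s)=(s+2)(s-3)(s^2-5s+9).$$
Two of the corresponding Fuchs indices $s+1$ are $(7\pm i\sqrt{11})/2$, which are not real.

## 5 Summary and discussions

We have extended the fifth order classification of [1] to all orders and all pole orders in the class (1). A CRE allows at most one constraint on the Laurent coefficients at a pole, and the position of that constraint determines the row of the table. Seven rows are integrable hierarchies. The remaining row is the Miura family, which shows that CRE solvability alone does not imply integrability.

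Within this class the test can be repaired. A CRE with a double pole implies integrability, and so do two CREs with different leading coefficients. The test can mislead only when the expansion is a constant multiple of the Riccati variable $v$ itself.

Our proofs use homogeneity. Equations with terms of lower weight, systems, and equations in more than one space variable are not classified here.

## References

[1] S. Y. Lou, Consistent Riccati expansion and solvability, arXiv:1308.5891.

[2] J. Weiss, M. Tabor and G. Carnevale, The Painlevé property for partial differential equations, J. Math. Phys. **24** (1983) 522.

[3] J. Weiss, On classes of integrable systems and the Painlevé property, J. Math. Phys. **25** (1984) 13.

[4] R. Conte, Invariant Painlevé analysis of partial differential equations, Phys. Lett. A **140** (1989) 383.

[5] S. Sakovich, On continual classes of evolution equations, arXiv:nlin/0501038.

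[6] J. A. Sanders and J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations **147** (1998) 410.

[7] A. V. Mikhailov, V. S. Novikov and J. P. Wang, Symbolic representation and classification of integrable systems, arXiv:0712.1972.

[8] G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHÉS **61** (1985) 5.

[9] A. V. Zhiber and A. B. Shabat, Klein–Gordon equations with a nontrivial group, Sov. Phys. Dokl. **24** (1979) 607.

[10] V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg–de Vries type, J. Soviet Math. **30** (1985) 1975.

[11] A. P. Fordy and J. Gibbons, Some remarkable nonlinear transformations, Phys. Lett. A **75** (1980) 325; Factorization of operators I. Miura transformations, J. Math. Phys. **21** (1980) 2508.
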